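\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Nov}{\mathsf{Nov}}
\newcommand{\sym}[1]{\widehat{#1}}
\newcommand{\enc}[1]{\llbracket #1 \rrbracket}

\title{Undecidability of Subalgebra Membership\\ for Ordinary Differential Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field, and let $\K\{y\}=\K[y,y',y'',\dots]$ be the algebra of
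ordinary differential polynomials in one indeterminate. A subalgebra is called
differential if it is closed under the derivation. We construct a finitely
generated differential subalgebra of $\K\{y\}$ whose membership problem is
undecidable, even for homogeneous polynomials of one fixed degree. This settles
the case of a single derivation, which remained open after Umirbaev proved
undecidability for two or more. We also show that the problem is undecidable in
a polynomial ring in six variables with a quadratic derivation, where membership
in differential ideals is decidable, and, in characteristic zero, in the free
Novikov algebra on two generators.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a field $\K$ and polynomials $f,g_1,\dots,g_k\in\K[x_1,\dots,x_n]$, the
\emph{subalgebra membership problem} asks whether $f$ is a polynomial in
$g_1,\dots,g_k$. Over a computable field, one Gr\"obner basis computation
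answers this question \cite{SS88}. The same problem is undecidable in free
associative algebras \cite{Umi93}.

A \emph{differential algebra} is a commutative algebra equipped with a
derivation $\partial$. The free objects are the algebras $\K\{Z\}$ of
\emph{ordinary differential polynomials}, whose variables are the formal
derivatives $z,z',z'',\dots$ of the indeterminates $z\in Z$ \cite{Ritt50}. Here
the natural question is whether $f$ is a polynomial in $g_1,\dots,g_k$
\emph{and their derivatives}. It also makes sense for a polynomial ring with a
polynomial vector field. In that case the subalgebra in question is the
observation algebra of the dynamical system with outputs $g_1,\dots,g_k$
\cite{Bar88}.

If one knew how many times the generators have to be differentiated, the
question would reduce to the classical one. However, derivatives of high order
may cancel each other, so such a bound cannot simply be read off $f$. We show
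that no computable bound exists, even with one derivation and one indeterminate.

\subsection{Related Research}

The closest earlier result is due to Umirbaev \cite{Umi16}, who proved that
ideal membership and subalgebra membership are undecidable in differential
polynomial algebras with at least two commuting derivations. He simulates a
two-counter machine, using one derivation for each counter. This leaves out the
ordinary case, and we know of no published result that decides the subalgebra
problem there. For ordinary differential ideals, undecidability for recursively
generated ideals goes back to \cite{GMO91}. Membership in radical differential
ideals is decidable in characteristic zero \cite{BLOP95}.

We use three known techniques. The first is the encoding of counter machines
\cite{Min61} by algebraic relations, surveyed in \cite{KS95}; the idea of storing
a counter as an order of differentiation is taken from \cite{Umi16}. The second
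is Post's observation that reversing the steps of a deterministic machine does
not create new halting configurations \cite{Post47}. The third is the symbolic
representation of differential polynomials by symmetric polynomials, due to
Gel'fand and Dikii \cite{GD75}.

\subsection{Contributions}

In all our decision problems, the inputs have coefficients in the prime field
$\K_0$ of $\K$, so that no effectiveness assumption on $\K$ is needed. The
generators that we construct are also defined over $\K_0$. Our main result is
the following.

\begin{theorem}[One derivation, one indeterminate]
\label{thm:main}
For every field $\K$, there are a finite set of homogeneous elements of
$\K\{y\}$ and an integer $D$ such that membership in the differential subalgebra
generated by this set is undecidable, and in fact $\Sigma^0_1$-complete, for
homogeneous inputs of degree $D$.
\end{theorem}

It follows that the problem is undecidable for every positive number of
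derivations and of indeterminates (Corollary~\ref{cor:partial}).

The proof has to overcome two obstacles. The first concerns zero tests. A
generator that describes a zero test can be differentiated, and its derivatives
threaten to apply the test to a nonzero counter. We attach to it an extra factor
that absorbs these derivatives. The second is that any two elements of $\K\{y\}$
satisfy a differential relation, so a construction with several indeterminates
cannot be embedded in $\K\{y\}$. We show that its multilinear part can be
embedded, and that this suffices.

One might expect the undecidability to come from the failure of Hilbert's basis
theorem in $\K\{y\}$. Our second result shows that it persists in a Noetherian
ring, in which membership in differential ideals is decidable
(Example~\ref{ex:ideals}).

\begin{theorem}[A quadratic vector field]
\label{thm:six}
Let $\K$ be any field, and equip $\K[x_1,x_2,u_1,u_2,v,\eta]$ with the
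derivation
\[
\partial = x_1u_1\frac{\partial}{\partial u_1}
         + x_2u_2\frac{\partial}{\partial u_2}
         - (x_1+x_2)\,v\frac{\partial}{\partial v}.
\]
This algebra has a finitely generated differential subalgebra whose membership
problem is $\Sigma^0_1$-complete.
\end{theorem}

The degree of the vector field is optimal, as the problem is decidable for
affine vector fields (Example~\ref{ex:affine}). Finally, we transfer the
construction to Novikov algebras, whose definition is recalled in
Section~\ref{sec:applications}.

\begin{theorem}[Free Novikov algebras]
\label{thm:novikov}
Over a field of characteristic zero, the free Novikov algebra on two generators
has a finitely generated subalgebra whose membership problem is
$\Sigma^0_1$-complete.
\end{theorem}

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:examples}
collects examples, including some decidable cases. In
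Section~\ref{sec:machines} we simulate counter machines in degree four, using
several indeterminates. In Section~\ref{sec:one} we pass to a single
indeterminate and prove Theorem~\ref{thm:main}.
Theorems~\ref{thm:six} and~\ref{thm:novikov} are derived in
Section~\ref{sec:applications}, and Section~\ref{sec:conclusion} lists open
questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Differential algebras.}
Differential algebras are commutative and unital, and their derivations are
$\K$-linear. For a finite set $Z$, the algebra $\K\{Z\}$ is the polynomial ring
in the variables $z^{(k)}$, for $z\in Z$ and $k\in\N$, with
$\partial z^{(k)}=z^{(k+1)}$. Every map from $Z$ to a differential algebra
extends uniquely to a differential homomorphism. Each variable $z^{(k)}$ has
\emph{degree} one, so $\partial$ preserves degrees.

For a subset $G$ of a differential algebra, $\Alg(G)$ is the subalgebra
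generated by all $\partial^kg$ with $g\in G$ and $k\in\N$. A differential
subalgebra is \emph{finitely generated} if it equals $\Alg(G)$ for a finite set
$G$. Every differential homomorphism $\varphi$ satisfies
$\varphi(\Alg(G))=\Alg(\varphi(G))$.

If $f$ and $G$ are defined over $\K_0$ and $f\in\Alg(G)$, then by linear algebra
$f$ has an expression in the $\partial^kg$ with coefficients in $\K_0$. Such
expressions can be enumerated. Hence all our membership problems are in
$\Sigma^0_1$, and only their hardness needs a proof.

\paragraph{Sorts and multilinear elements.}
Suppose that $Z$ is partitioned into \emph{sorts} $Z_1,\dots,Z_r$. Counting the
factors of each sort gives an $\N^r$-grading of $\K\{Z\}$ that is preserved by
$\partial$. Elements that are homogeneous for this grading are called
\emph{multihomogeneous}. We write $M$ for the component of multidegree
$(1,\dots,1)$.

For $\mathbf z=(z_1,\dots,z_r)\in Z_1\times\dots\times Z_r$, we put
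\[
\xi_1^{k_1}\cdots\xi_r^{k_r}\cdot\mathbf z \;=\; z_1^{(k_1)}\cdots z_r^{(k_r)},
\]
and extend this notation linearly. Every element of $M$ can then be written
uniquely as $\sum_{\mathbf z}P_{\mathbf z}\cdot\mathbf z$ with
$P_{\mathbf z}\in\K[\xi_1,\dots,\xi_r]$. By the Leibniz rule, differentiating the
product of the factors whose sorts lie in a set $I$ multiplies the polynomial
by $\sum_{i\in I}\xi_i$.

\paragraph{Symbols.}
The \emph{symbol} of a homogeneous $f\in\K\{y\}$ of degree $n$ is the symmetric
polynomial $\sym f\in\K[x_1,\dots,x_n]$ defined by linearity and the rule
\[
y^{(k_1)}\cdots y^{(k_n)}\;\longmapsto\;
\sum_{\pi\in S_n}x_{\pi(1)}^{k_1}\cdots x_{\pi(n)}^{k_n}.
\]
Being symmetric, $\sym f$ can be evaluated on any set $X$ of $n$ elements of a
field extension of $\K$. We write $\Sigma X$ for the sum of these elements. In
positive characteristic, the symbol map need not be injective, and need not
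reach all symmetric polynomials. We only use the following facts, in which
$\Delta=\prod_{i<j}(x_j-x_i)$.

\begin{lemma}
\label{lem:symbols}
Let $f,f_1,\dots,f_r$ be homogeneous elements of $\K\{y\}$.
\begin{enumerate}
\item $\sym{\partial f}(X)=(\Sigma X)\,\sym f(X)$.
\item The symbol of $f_1\cdots f_r$ takes on $X$ the value
$\sum\sym{f_1}(B_1)\cdots\sym{f_r}(B_r)$, where the sum is over the ordered
partitions $X=B_1\sqcup\dots\sqcup B_r$ with $|B_i|=\deg f_i$.
\item If $F\in\K_0[x_1,\dots,x_n]$ is symmetric, then $\Delta^2F$ is the symbol
of an element of $\K_0\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check the first two items on monomials. The first is the Leibniz
rule. For the second, group the permutations according to the set of variables
that they assign to each factor. For the third, note that the sum of all
permuted copies of any polynomial is a symbol. Applied to
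$F\Delta\,x_2x_3^2\cdots x_n^{n-1}$, this sum is
\[
F\Delta\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,
x_{\pi(2)}x_{\pi(3)}^2\cdots x_{\pi(n)}^{n-1}=F\Delta^2,
\]
by the Vandermonde formula.
\end{proof}

\paragraph{Counter machines.}
A \emph{two-counter machine} has a finite set $Q$ of states, with an initial
state $q_0$ and a halting state $q_h$. Every state $q\neq q_h$ carries exactly
one instruction, of one of the following kinds, where $i\in\{1,2\}$.
\begin{itemize}
\item $\mathsf{inc}(i,p)$: increment counter $i$ and go to state $p$.
\item $\mathsf{test}(i,p_0,p_1)$: if counter $i$ is zero, go to $p_0$; otherwise
decrement it and go to $p_1$.
\end{itemize}
A \emph{configuration} is a triple $(q,n_1,n_2)\in Q\times\N^2$, and $C\to C'$
denotes one step of the machine. We put $C_n=(q_0,2^n,0)$ and $H=(q_h,0,0)$.

By Minsky's theorem \cite{Min61}, for every recursively enumerable set
$E\subseteq\N$ there is a machine that halts from $C_n$ exactly when $n\in E$.
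By emptying the counters before halting, we may assume that
\begin{equation}
\label{eq:minsky}
n\in E\quad\Longleftrightarrow\quad C_n\to^*H .
\end{equation}
From now on, we fix a $\Sigma^0_1$-complete set $E$ and such a machine.

\section{Examples of differential subalgebras}
\label{sec:examples}

The following examples are not needed in the proofs. They indicate where the
border of decidability lies.

\begin{example}[Isobaric generators]
\label{ex:isobaric}
Give the monomial $y^{(k_1)}\cdots y^{(k_n)}$ the weight $k_1+\dots+k_n$.
Suppose that every element of a finite set $G\subseteq\K\{y\}$ is nonconstant
and homogeneous for both degree and weight. Then only finitely many products of
derivatives of generators have a given degree and weight, so membership in
$\Alg(G)$ is decided by linear algebra. Theorem~\ref{thm:main} shows that
homogeneity for the degree alone is not enough.
\end{example}

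\begin{example}[Ideals in finitely many variables]
\label{ex:ideals}
Let $\partial$ be a derivation of $\K[x_1,\dots,x_n]$ defined over $\K_0$, and
let $G$ be finite. The ideals $I_k=(G,\partial G,\dots,\partial^kG)$ form an
ascending chain, so $I_{k+1}=I_k$ for some $k$. Gr\"obner bases detect the first
such $k$. The ideal $I_k$ is then closed under $\partial$, so it is the
differential ideal generated by $G$. Hence membership in differential ideals is
decidable.
\end{example}

\begin{example}[Affine vector fields]
\label{ex:affine}
In the same setting, let $A_k=\K[G,\partial G,\dots,\partial^kG]$. The equality
$A_{k+1}=A_k$ is decidable \cite{SS88}, and it implies $A_k=\Alg(G)$. If every
$\partial x_i$ has degree at most one, then the derivatives of $G$ span a
finite-dimensional space. The chain therefore stabilises, and membership in
$\Alg(G)$ is decidable.
\end{example}

\begin{example}[A quadratic vector field]
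In $\K[x,u]$ with $\partial x=0$ and $\partial u=xu$, we have
$\Alg(\{u\})=\K[u,xu,x^2u,\dots]$. Here the chain $(A_k)$ is strictly
increasing, and the exponent of $x$ records how often $u$ has been
differentiated.
\end{example}

\begin{example}[Relations in one indeterminate]
\label{ex:relation}
It is tempting to replace distinct indeterminates by distinct powers of $y$.
But $a=y^2$ and $b=y^3$ already satisfy the multilinear relation $3a'b=2ab'$.
Section~\ref{sec:one} constructs substitutes that satisfy no relation of this
kind.
\end{example}

\section{Simulating Counter Machines}
\label{sec:machines}

In this section we work in $\K\{Z\}$ with the four sorts
\[
Z_1=\{a_1\},\qquad Z_2=\{a_2\},\qquad Z_3=\{b\},\qquad Z_4=\{c_q\mid q\in Q\}.
\]
A configuration is encoded by the monomial
\[
\enc{q,n_1,n_2}=a_1^{(n_1)}\,a_2^{(n_2)}\,b\,c_q\;\in M,
\]
and our test elements are $m_n=\enc{C_n}-\enc H$.

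\begin{definition}
\label{def:G}
The set $G$ consists of the \emph{letters} $a_1,a_2,b$ and of the following
\emph{rules}:
\begin{align}
& c_q' && \text{for every state } q, \tag{R0}\label{R0}\\
& a_i\,c_q-a_i'\,c_p && \text{if $q$ carries } \mathsf{inc}(i,p), \tag{R1}\label{R1}\\
& a_i'\,c_q-a_i\,c_{p_1} && \text{if $q$ carries } \mathsf{test}(i,p_0,p_1), \tag{R2}\label{R2}\\
& a_i\,b\,(c_q-c_{p_0}) && \text{if $q$ carries } \mathsf{test}(i,p_0,p_1). \tag{R3}\label{R3}
\end{align}
\end{definition}

All these generators are multihomogeneous, and every rule has degree one in the
sort $Z_4$. Therefore $\Alg(G)\cap M$ is spanned by the \emph{basic products}: a
derivative of one rule, multiplied by a derivative of each letter that does not
occur in that rule. Derivatives of order zero are allowed. Below, $j$ always
denotes the counter other than $i$.

\begin{lemma}
\label{lem:complete}
If $C\to C'$, then $\enc C-\enc{C'}\in\Alg(G)$.
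\end{lemma}

\begin{proof}
Let $C=(q,n_1,n_2)$. If the step is a test with $n_i=0$, then
$\enc C-\enc{C'}$ is the product of the rule \eqref{R3} and $a_j^{(n_j)}$.

If the step is an increment, consider the basic product
\[
\partial^{n_i}(a_ic_q-a_i'c_p)\cdot a_j^{(n_j)}\,b .
\]
By the Leibniz rule, it equals $\enc C-\enc{C'}$ plus a combination of monomials
whose factor of sort $Z_4$ is differentiated at least once. Each of these
monomials lies in $\Alg(G)$, being a product of derivatives of the letters and
of a rule \eqref{R0}. If the step is a decrement, the same argument applies to
$\partial^{n_i-1}(a_i'c_q-a_ic_{p_1})\cdot a_j^{(n_j)}\,b$.
\end{proof}

For the converse, let $V$ be the free $\K[\xi_1,\xi_2]$-module with basis
$(e_q)_{q\in Q}$. The elements $[q,n_1,n_2]=\xi_1^{n_1}\xi_2^{n_2}e_q$ form a
$\K$-basis of $V$ indexed by the configurations. Let $W\subseteq V$ be the
$\K$-span of the differences $[C]-[C']$ with $C\to C'$. Define a linear map
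$\rho\colon M\to V$ by
\[
\rho\bigl(P\cdot(a_1,a_2,b,c_q)\bigr)=P(\xi_1,\;\xi_2,\;-\xi_1-\xi_2,\;0)\,e_q .
\]
Note that $\rho(\enc C)=[C]$.

\begin{lemma}
\label{lem:sound}
We have $\rho(\Alg(G)\cap M)\subseteq W$.
\end{lemma}

\begin{proof}
We go through the basic products. Those of \eqref{R0} are divisible by $\xi_4$,
so $\rho$ maps them to zero.

The basic product
$\partial^k(a_ic_q-a_i'c_p)\cdot a_j^{(l)}\,b^{(m)}$ of \eqref{R1} is mapped to
\[
\xi_i^k\,\xi_j^l\,(-\xi_1-\xi_2)^m\,(e_q-\xi_ie_p).
\]
This lies in $W$, because every monomial multiple of $e_q-\xi_ie_p$ is the
difference associated with an increment step. In the same way, the basic
products of \eqref{R2} are mapped to polynomial multiples of
$\xi_ie_q-e_{p_1}$, and every monomial multiple of this element comes from a
decrement step.

The rule \eqref{R3} involves the sorts $i$, $3$ and $4$. Differentiating it
thus multiplies by $\xi_i+\xi_3+\xi_4$, which $\rho$ turns into $-\xi_j$. Hence
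\[
\rho\Bigl(\partial^k\bigl(a_ib\,(c_q-c_{p_0})\bigr)\cdot a_j^{(l)}\Bigr)
=(-1)^k\,\xi_j^{k+l}\,(e_q-e_{p_0}).
\]
The variable $\xi_i$ does not occur on the right. Up to sign, this is the
difference associated with a test step in which counter $i$ is zero.
\end{proof}

\begin{remark}
The last case explains the letter $b$. Without it, the derivatives of \eqref{R3}
would allow the move from $q$ to $p_0$ for every value of counter $i$. With it,
they only raise the other counter, on which the test does not depend.
\end{remark}

\begin{lemma}
\label{lem:machine}
For every $n\in\N$, the following are equivalent:
\begin{enumerate}
\item $n\in E$;
\item $m_n\in\Alg(G)$;
\item $\rho(m_n)\in\rho(\Alg(G)\cap M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\in E$, then $C_n\to^*H$, and summing Lemma~\ref{lem:complete} along this
run gives (2). Clearly (2) implies (3).

Assume (3). By Lemma~\ref{lem:sound}, we have $[C_n]-[H]\in W$. Let $\lambda$ be
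the linear form on $V$ with $\lambda([C])=1$ if $C\to^*H$, and $\lambda([C])=0$
otherwise. The machine is deterministic and $H$ has no successor. So, whenever
$C\to C'$, the configuration $C$ reaches $H$ if and only if $C'$ does. Thus
$\lambda$ vanishes on $W$, which gives $\lambda([C_n])=\lambda([H])=1$. By
\eqref{eq:minsky}, $n\in E$.
\end{proof}

\section{Reducing to One Indeterminate}
\label{sec:one}

We now transfer the construction to $\K\{y\}$. The argument works for any finite
set $Z$ with sorts $Z_1,\dots,Z_r$. We will send the indeterminates of sort $i$
to homogeneous elements of degree
\[
d_i=N+(r+1)^{i-1},
\]
where $N>(r+1)^r$ is a large integer chosen below. Put $D=d_1+\dots+d_r$. These
degrees single out the component $M$.

\begin{lemma}
\label{lem:degrees}
If $k_1,\dots,k_r\in\N$ satisfy $\sum_ik_id_i=D$, then $k_1=\dots=k_r=1$.
\end{lemma}

\begin{proof}
We have $rN<D<(r+1)N$. Let $k=\sum_ik_i$. If $k>r$, then
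$\sum_ik_id_i>(r+1)N$. If $k<r$, then
$\sum_ik_id_i\le(r-1)N+(r-1)(r+1)^{r-1}<rN$. Hence $k=r$, and
$\sum_ik_i(r+1)^{i-1}=\sum_i(r+1)^{i-1}$. Since every $k_i$ is at most $r$, the
claim follows from the uniqueness of expansions in base $r+1$.
\end{proof}

It remains to avoid relations like the one in Example~\ref{ex:relation}. The
symbol of a product is a sum over all ways of distributing the arguments among
the factors. We evaluate it on sets that consist of $r$ free variables and many
constants, and we arrange that each factor accepts only its own constants.

\paragraph{Tags.}
Call a \emph{tag} the set of roots, in an algebraic closure of $\K$, of a monic
irreducible polynomial over $\K_0$. Since $\K_0$ is perfect, the size of a tag
is the degree of its polynomial. Distinct tags are disjoint, and the sum of a
tag lies in $\K_0$.

For every large enough $n$, there are $r|Z|$ distinct tags of size $n$ with the
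same sum. Over $\Q$, use the polynomials $X^n-p$ with $p$ prime. Over a finite
prime field, the number of monic irreducible polynomials of degree $n$ tends to
infinity, while the sum takes only finitely many values. For $N$ large enough,
we can therefore choose elements $\sigma_1,\dots,\sigma_r\in\K_0$ and pairwise
disjoint tags $T_{z,j}$, for $z\in Z$ and $0\le j<r$, such that
\[
|T_{z,j}|=d_i-1\quad\text{and}\quad\Sigma T_{z,j}=\sigma_i
\qquad\text{whenever } z\in Z_i .
\]
Let $\Lambda$ be the union of the chosen tags, and let $t$ be a new variable.

\begin{lemma}
\label{lem:tags}
There are a nonzero polynomial $g\in\K_0[t]$ and, for every $i$ and every
$z\in Z_i$, a homogeneous element $f_z\in\K_0\{y\}$ of degree $d_i$, such that
the following hold for all $U\subseteq\Lambda$.
\begin{enumerate}
\item If $|U|=d_i$, then $\sym{f_z}(U)=0$.
\item If $|U|=d_i-1$, then
\[
\sym{f_z}(U\cup\{t\})=
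\begin{cases}
t^j\,g(t) & \text{if } U=T_{z,j} \text{ for some } j,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a chosen tag $T$ of size $d-1$, define the symmetric polynomial
\[
F_T(x_1,\dots,x_d)=\Delta^2\prod_{k=1}^{d}\;\prod_{\mu\in\Lambda\setminus T}(x_k-\mu).
\]
Its coefficients lie in $\K_0$, because $\Lambda\setminus T$ is a union of tags.
It vanishes on every set that meets $\Lambda\setminus T$.

Let $g_T(t)=F_T(T\cup\{t\})$. This polynomial is nonzero, because the elements
of $T\cup\{t\}$ are distinct and lie outside $\Lambda\setminus T$. Its
coefficients are symmetric polynomials over $\K_0$ in the elements of $T$, so
they lie in $\K_0$. Let $g$ be the product of the $g_T$ over all chosen tags,
and put
\[
p_{z,j}(t)=t^j\,g(t)/g_{T_{z,j}}(t)\;\in\K_0[t].
\]
For $z\in Z_i$, Lemma~\ref{lem:symbols}(3) provides an element $f_z$ with
\[
\sym{f_z}=\sum_{j=0}^{r-1}p_{z,j}(x_1+\dots+x_{d_i}-\sigma_i)\;F_{T_{z,j}} .
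\]

A subset $U\subseteq\Lambda$ of size $d_i$ meets $\Lambda\setminus T_{z,j}$ for
every $j$, which proves (1). A subset of size $d_i-1$ meets
$\Lambda\setminus T_{z,j}$ unless it equals $T_{z,j}$. If $U=T_{z,j}$, then only
the summand of index $j$ survives on $U\cup\{t\}$. As $\Sigma U=\sigma_i$, its
value is $p_{z,j}(t)\,g_{T_{z,j}}(t)=t^jg(t)$. This proves (2).
\end{proof}

Let $\varphi\colon\K\{Z\}\to\K\{y\}$ be the differential homomorphism with
$\varphi(z)=f_z$.

\begin{lemma}
\label{lem:injective}
The restriction of $\varphi$ to $M$ is injective.
\end{lemma}

\begin{proof}
Let $m=\sum_{\mathbf w}P_{\mathbf w}\cdot\mathbf w$ satisfy $\varphi(m)=0$. By
Lemma~\ref{lem:symbols}, every set $X$ of $D$ elements of a field extension of
$\K$ satisfies
\begin{equation}
\label{eq:expansion}
0=\sum_{\mathbf w}\;\sum_{\substack{X=B_1\sqcup\dots\sqcup B_r\\ |B_i|=d_i}}
P_{\mathbf w}(\Sigma B_1,\dots,\Sigma B_r)\prod_{i=1}^r\sym{f_{w_i}}(B_i).
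\end{equation}
Fix $\mathbf z\in Z_1\times\dots\times Z_r$ and indices
$j_1,\dots,j_r\in\{0,\dots,r-1\}$. Take independent variables $t_1,\dots,t_r$,
and apply \eqref{eq:expansion} to
\[
X=T_{z_1,j_1}\cup\dots\cup T_{z_r,j_r}\cup\{t_1,\dots,t_r\}.
\]

Consider a nonzero term. By Lemma~\ref{lem:tags}(1), every block $B_i$ contains
one of the variables. There are $r$ blocks and $r$ variables, so $B_i$ contains
exactly one, say $t_{\pi(i)}$, and $\pi$ is a permutation. By
Lemma~\ref{lem:tags}(2), the rest of $B_i$ is a tag $T_{w_i,j}$. The chosen tags
are disjoint and nonempty, so the only one of sort $i$ contained in $X$ is
$T_{z_i,j_i}$. Thus $w_i=z_i$ and $B_i=T_{z_i,j_i}\cup\{t_{\pi(i)}\}$. After
division by $g(t_1)\cdots g(t_r)$, equation~\eqref{eq:expansion} becomes
\begin{equation}
\label{eq:perm}
0=\sum_{\pi\in S_r}t_{\pi(1)}^{j_1}\cdots t_{\pi(r)}^{j_r}\;
P_{\mathbf z}(t_{\pi(1)}+\sigma_1,\dots,t_{\pi(r)}+\sigma_r).
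\end{equation}

This holds for all $j_1,\dots,j_r<r$. By Lagrange interpolation, there are
polynomials $L_1,\dots,L_r$ of degree less than $r$, with coefficients in
$\K(t_1,\dots,t_r)$, such that $L_i(t_i)=1$ and $L_i(t_k)=0$ for $k\neq i$. A
linear combination of the equations \eqref{eq:perm} replaces the factor
$\prod_it_{\pi(i)}^{j_i}$ by $\prod_iL_i(t_{\pi(i)})$, which vanishes unless
$\pi$ is the identity. We obtain
$P_{\mathbf z}(t_1+\sigma_1,\dots,t_r+\sigma_r)=0$, hence $P_{\mathbf z}=0$. As
$\mathbf z$ was arbitrary, $m=0$.
\end{proof}

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $\Gamma\subseteq\K\{Z\}$ be any set of multihomogeneous elements, and let
$m\in M$. Then $m\in\Alg(\Gamma)$ if and only if
$\varphi(m)\in\Alg(\varphi(\Gamma))$.
\end{lemma}

\begin{proof}
The direct implication is clear. Conversely, suppose that $\varphi(m)=\varphi(h)$
with $h\in\Alg(\Gamma)$. Let $h_1$ be the component of $h$ in $M$. It lies in
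$\Alg(\Gamma)$, since this subalgebra is multigraded. The map $\varphi$ sends
multidegree $(k_1,\dots,k_r)$ to degree $\sum_ik_id_i$. By
Lemma~\ref{lem:degrees}, the component of degree $D$ of $\varphi(h)$ is
therefore $\varphi(h_1)$. Hence $\varphi(m)=\varphi(h_1)$, and $m=h_1$ by
Lemma~\ref{lem:injective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the above with $r=4$ and the sorts of Section~\ref{sec:machines}. The set
$\varphi(G)$ is finite and consists of homogeneous elements of $\K_0\{y\}$. The
element $\varphi(m_n)$ is homogeneous of degree $D$ and computable from $n$. By
Lemmas~\ref{lem:machine} and~\ref{lem:transfer}, it belongs to
$\Alg(\varphi(G))$ if and only if $n\in E$.
\end{proof}

\section{Applications}
\label{sec:applications}

\paragraph{Order bounds and several derivations.}
We first record two direct consequences of the main theorem.

\begin{corollary}
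There is a finite set $\Gamma\subseteq\K_0\{y\}$ for which no computable
function $k$ satisfies
$f\in\K[\Gamma,\partial\Gamma,\dots,\partial^{k(f)}\Gamma]$ for all
$f\in\Alg(\Gamma)\cap\K_0\{y\}$.
\end{corollary}

\begin{proof}
Take the generators from Theorem~\ref{thm:main}. Such a function would reduce
membership in $\Alg(\Gamma)$ to subalgebra membership in a polynomial ring with
finitely many variables, which is decidable \cite{SS88}.
\end{proof}

\begin{corollary}
\label{cor:partial}
For all $m,n\ge1$ and every field, the differential polynomial algebra with $m$
commuting derivations and $n$ indeterminates has a finitely generated
differential subalgebra with undecidable membership problem.
\end{corollary}

\begin{proof}
Identify $\K\{y\}$ with the subalgebra generated by the variables
$\partial_1^ky_1$. Setting all other variables to zero is a retraction onto
$\K\{y\}$. It commutes with $\partial_1$, and it annihilates the images of
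$\partial_2,\dots,\partial_m$. Hence, for $\Gamma\subseteq\K\{y\}$, the
differential subalgebra generated by $\Gamma$ in the large algebra meets
$\K\{y\}$ exactly in $\Alg(\Gamma)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\paragraph{Polynomial vector fields.}
The map $\rho$ of Section~\ref{sec:machines} amounts to substituting
exponentials for the letters. This substitution can be carried out in finitely
many variables.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Number the states so that $Q=\{0,\dots,s-1\}$. Let $\chi$ be the differential
homomorphism defined on $\K\{Z\}$ by
\[
\chi(a_1)=u_1,\qquad\chi(a_2)=u_2,\qquad\chi(b)=v,\qquad\chi(c_q)=\eta^{s+q}.
\]
The derivation annihilates $x_1$, $x_2$ and $\eta$, so
\[
\chi\bigl(P\cdot(a_1,a_2,b,c_q)\bigr)
=P(x_1,\;x_2,\;-x_1-x_2,\;0)\;u_1u_2v\,\eta^{s+q}.
\]
Thus two elements of $M$ have the same image under $\chi$ if and only if they
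have the same image under $\rho$.

Let $\Pi$ be the linear projection that keeps the monomials having degree one in
each of $u_1,u_2,v$ and degree between $s$ and $2s-1$ in $\eta$, and discards
the others. It fixes $\chi(M)$. It annihilates the image of every other
multihomogeneous component: in particular, a product without a factor of sort
$Z_4$ has degree $0$ in $\eta$, and a product with two or more is divisible by
$\eta^{2s}$.

If $n\in E$, then $\chi(m_n)\in\Alg(\chi(G))$ by Lemma~\ref{lem:machine}.
Conversely, suppose that $\chi(m_n)=\chi(h)$ with $h\in\Alg(G)$, and let
$h_1\in\Alg(G)\cap M$ be the component of $h$ in $M$. Applying $\Pi$ gives
$\chi(m_n)=\chi(h_1)$, hence $\rho(m_n)=\rho(h_1)$. By Lemma~\ref{lem:machine},
$n\in E$.
\end{proof}

\paragraph{Free Novikov algebras.}
A \emph{Novikov algebra} is a vector space with a bilinear product $\circ$
satisfying
\begin{align*}
(u\circ v)\circ w&=(u\circ w)\circ v,\\
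(u\circ v)\circ w-u\circ(v\circ w)&=(v\circ u)\circ w-v\circ(u\circ w).
\end{align*}
Every differential algebra is a Novikov algebra under $u\circ v=u\,v'$. We use
the following theorem of Dzhumadil'daev and L\"ofwall \cite{DL02}: in
characteristic zero, the subalgebra $\Nov(e,y)$ of $(\K\{e,y\},\circ)$ generated
by $e$ and $y$ is the free Novikov algebra on these two elements.

In $\K\{e,y\}$, consider the derivation $\delta=e\,\partial$ and the elements
$\varepsilon=e'$ and $w=y'$. By induction, $\delta^k\varepsilon-e^ke^{(k+1)}$
and $\delta^kw-e^ky^{(k+1)}$ only involve derivatives of order at most $k$. So
the elements $\delta^k\varepsilon$ and $\delta^kw$ are algebraically
independent. The algebra $B$ that they generate, equipped with $\delta$, is
therefore the free differential algebra $\K\{\varepsilon,w\}$. For subsets of
$B$, the notation $\Alg$ refers to $\delta$. For $u,v\in B$, we have
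\begin{equation}
\label{eq:novikov}
(eu)\circ(ev)=e\,u\,L(v),\qquad\text{where } L(v)=\delta v+\varepsilon v .
\end{equation}

\begin{lemma}
\label{lem:multipliers}
Let $\mathcal N$ be a subalgebra of $(\K\{e,y\},\circ)$ containing $e$, and let
$S=\{u\in B\mid eu\in\mathcal N\}$. Then $\delta S\subseteq S$. Moreover, the
set $\{h\in B\mid hS\subseteq S\}$ of \emph{multipliers} of $S$ is a
differential subalgebra of $B$ containing $L(S)$.
\end{lemma}

\begin{proof}
By \eqref{eq:novikov}, we have $u\,L(v)\in S$ for all $u,v\in S$. So $L(S)$
consists of multipliers. As $1\in S$, we also get
$\delta v=1\cdot L(v)-v\,L(1)\in S$. The multipliers clearly form a subalgebra.
It is closed under $\delta$, because $(\delta h)u=\delta(hu)-h\,\delta u$.
\end{proof}

For $\mathcal N=\Nov(e,y)$, the multipliers include $\varepsilon=L(1)$. They
also include $w$, since $(eu)\circ y=euw$. Hence $S=B$, that is,
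$eB\subseteq\Nov(e,y)$. Given $u\in B$ defined over $\K_0$, an expression of
$eu$ as a Novikov polynomial in $e$ and $y$ can be found by enumeration.

\begin{proof}[Proof of Theorem~\ref{thm:novikov}]
Let $\varphi\colon\K\{Z\}\to\K\{w\}\subseteq B$ be the homomorphism of
Section~\ref{sec:one}, for the sorts of Section~\ref{sec:machines} and with $w$
in place of $y$. Let $\psi\colon\K\{Z\}\to B$ be the differential homomorphism
with $\psi(z)=L(\varphi(z))$ for all $z\in Z$. Put
\[
Y=\{\varphi(a_1),\varphi(a_2),\varphi(b)\}\cup\psi(G),
\]
and let $\mathcal N\subseteq\Nov(e,y)$ be the subalgebra generated by $e$ and
$eY$. By Lemma~\ref{lem:machine}, it suffices to prove that every $m\in M$
satisfies
\[
m\in\Alg(G)\quad\Longleftrightarrow\quad e\,\psi(m)\in\mathcal N .
\]

Suppose that $m\in\Alg(G)$, and let $S$ be as in Lemma~\ref{lem:multipliers}.
The space $S$ contains the images under $\psi$ of all derivatives of rules. Its
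multipliers include $\psi(a_1)$, $\psi(a_2)$ and $\psi(b)$, which lie in $L(S)$,
and hence all their derivatives. So $\psi$ maps every basic product into $S$,
and $e\,\psi(m)\in\mathcal N$.

Conversely, suppose that $e\,\psi(m)\in\mathcal N$. By \eqref{eq:novikov}, the
space $e\cdot\Alg(Y\cup\{\varepsilon\})$ is closed under $\circ$, so it contains
$\mathcal N$. Hence $\psi(m)\in\Alg(Y\cup\{\varepsilon\})$. Apply the
differential endomorphism of $B$ that fixes $w$ and sends $\varepsilon$ to $0$.
It turns $\psi$ into $\varphi\theta$, where $\theta$ is the injective
differential endomorphism of $\K\{Z\}$ with $\theta(z)=z'$ for all $z\in Z$. We
obtain
\[
\varphi(\theta(m))\in\Alg(\varphi(\Gamma)),
\qquad\text{where }\Gamma=\theta(G)\cup\{a_1,a_2,b\}.
\]
The elements of $\Gamma$ are multihomogeneous and $\theta(m)\in M$, so
Lemma~\ref{lem:transfer} gives $\theta(m)\in\Alg(\Gamma)$.

Since $a_1',a_2',b'\in\theta(G)$, we have
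$\Alg(\Gamma)=\Alg(\theta(G))[a_1,a_2,b]$. Now set the three undifferentiated
variables $a_1,a_2,b$ to zero, and keep all other variables of $\K\{Z\}$. This
algebra homomorphism fixes the image of $\theta$ pointwise. Therefore
$\theta(m)\in\Alg(\theta(G))=\theta(\Alg(G))$, and $m\in\Alg(G)$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Subalgebra membership is decidable for polynomial algebras, and we have shown
that it becomes undecidable with a single derivation, over every field. We
close with three questions that our proofs leave open.

\paragraph{Small degrees.}
With several indeterminates, Lemma~\ref{lem:machine} uses homogeneous generators
of degree at most three and inputs of degree four. The degree $D$ in
Theorem~\ref{thm:main} is much larger, and we have not tried to optimise it. We
do not know whether the problem is decidable for homogeneous generators and
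inputs of degree three.

\paragraph{Vector fields in small dimension.}
In one variable, the chain of Example~\ref{ex:affine} always stabilises, because
$\K[x]$ is a Noetherian module over $\K[f]$ for every nonconstant $f$.
Membership is thus decidable in dimension one, and undecidable in dimension six.
The threshold is unknown to us, and the case of planar vector fields is
particularly natural.

\paragraph{One Novikov generator.}
The proof of Theorem~\ref{thm:novikov} spends one generator on building the
derivation $\delta$, and the other on the simulation. It would be interesting to
know whether subalgebra membership is decidable in the free Novikov algebra on
one generator.

\end{document}
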